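\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GL}{GL}

\title{Koszul cokernels and the extremality of Gin and Lex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a polynomial ring $R=K[x_1,\dots,x_n]$ over a field $K$, a homogeneous ideal $I\subseteq R$ and a term order $\tau$. We write $\ini_\tau(I)$ for the initial ideal of $I$. For infinite $K$ we write $\Gin_\tau(I)$ for $\ini_\tau(g(I))$, where $g\in\GL_n(K)$ is general. Replacing each $I_d$ by the span of the first $\dim I_d$ monomials of degree $d$, in decreasing lexicographic order, gives a graded space $\Lex(I)$. Macaulay [M] showed that it is an ideal.

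\begin{definition}
Let $0\le p\le n$ and let $y=y_1,\dots,y_p$ be generic linear forms. The \emph{Koszul-Betti numbers} of $R/I$ are the dimensions
\[
\beta_{ijp}(R/I)=\dim H_i(y,R/I)_j
\]
of the graded components of the Koszul homology of $y$.
\end{definition}

These numbers were introduced by Conca, whose main theorem is the following [C2, Theorem 4.2]. (We use the numbering of the December 2002 version of [C2].)

\begin{theorem}[Conca]\label{conca}
Suppose that $K$ has characteristic $0$. For all $\tau,i,j,p$:

\textup{(a)} $\beta_{ijp}(R/I)\le\beta_{ijp}(R/\Gin_\tau(I))$,

\textup{(b)} $\beta_{ijp}(R/I)\le\beta_{ijp}(R/\Lex(I))$.
\end{theorem}

For $p=n$, part (b) is the bound on graded Betti numbers due to Bigatti [B] and Hulett [H], and to Pardue [P] in positive characteristic. For $i=0$ and $p=1$ it is Green's hyperplane restriction theorem [G1]. So any proof of (b) must either quote a form of Green's theorem or prove it.

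The proof in [C2] obtains (a) from a flat family and the Borel-fixedness of gins. For (b) it passes to a gin and quotes the Aramova--Herzog formula for the Koszul homology of a stable ideal [AH]. It then rearranges that formula so that it can quote an inequality of Bigatti [B]. For $p=n$, Chardin, Gasharov and Peeva [CGP] gave a short proof in characteristic $0$ which takes Green's theorem as an input. Jayanthan and Nanduri [JN] treat (b) in positive characteristic, taking as an input Pardue's deformation of a monomial ideal to its lex-segment ideal.

We give a proof which uses none of these inputs, nor Macaulay's theorem. The idea is to bound the \emph{cokernels} of the Koszul differentials instead of the homology. Each graded piece of a cokernel involves only one component $I_d$. Restriction to a hyperplane gives a two-term upper bound for its dimension, valid for every ideal and attained by lex-segment ideals (Lemma \ref{recursion}). Green's theorem and induction on $p$ then compare $I$ with $\Lex(I)$ directly, with no intermediate monomial ideal. Green's theorem itself is proved by examining a single monomial, without binomial expansions (Proposition \ref{green}). The argument works over every field. It also gives (a) for every initial ideal, as asked in [C2, Question 6.1]; the case $i=0$ of this is in [C1].

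Several ideas come from earlier work. The double induction with two generic linear forms, and the deduction of Macaulay's theorem from it, are Green's [G1]; see also [Ca], and [G2] for a proof through gins in characteristic $0$. Our change there is to replace the computation with Macaulay representations. The use of hyperplane restriction to bound Betti numbers is in [CGP] and [CK]. Lemma \ref{recursion} is a relative of the bound on Koszul homology by generic annihilator numbers in [CHH, Proposition 1.1]. Comparing ranks of differentials is the usual mechanism of semicontinuity, and in [O] it is used, for $p=n$, to compare monomial ideals with lex-plus-powers ideals after a stabilization step.

Section 2 reduces the problem to cokernels, Section 3 deals with hyperplane sections, and Section 4 proves the theorem. Section 5, which is not needed for the proof, recovers Conca's comparison of the gins of an ideal. We do not discuss the characterizations of equality given in [C2].

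\section{Preliminaries}

From now on $K$ is arbitrary. The symbol $>$ denotes the lexicographic order with $x_1>\dots>x_n$. A \emph{lex-segment} of $R_d$ is the span of its $r$ largest monomials, for some $r\ge0$. Thus the lex-segments of $R_d$ form a chain. A \emph{lex-segment ideal} is a homogeneous ideal all of whose components are lex-segments. A monomial ideal $J$ is \emph{strongly stable} if $x_kv\in J$ implies $x_sv\in J$ for all monomials $v$ and all $s<k$. Lex-segment ideals are strongly stable, because $x_sv>x_kv$.

Field extensions change none of the dimensions we consider, so we adjoin indeterminates to $K$ whenever convenient. Linear forms are \emph{generic} for a subspace or an ideal $V$ if their coefficients are algebraically independent over a field of definition of $V$. All dimensions below are determined by ranks of matrices whose entries are polynomials in these coefficients. Hence they do not depend on the generic forms chosen, and over an infinite field they are the values taken on a dense Zariski open set. They are also unchanged when $V$ is replaced by $g(V)$ with $g\in\GL_n(K)$.

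Put $S=K[x_1,\dots,x_{n-1}]$. If $z$ is a linear form involving $x_n$, we identify $R/(z)$ with $S$ and write $V|_z$ for the image of $V$. For a subspace $V\subseteq R_d$ put $V:z=\{f\in R_{d-1}: zf\in V\}$. The kernel of $V\to V|_z$ is $z(V:z)$, so
\begin{equation}\label{split}
\dim V=\dim V|_z+\dim (V:z).
\end{equation}
Suppose that $y_1,\dots,y_q,z$ are generic for $V$. Then $z$ is generic for each $V:y_k$, and the forms $y_k|_z$ are generic for $V|_z$. Indeed, $V:y_k$ is defined once we adjoin the coefficients of $y_k$, and $V|_z$ once we adjoin those of $z=\sum b_sx_s$, while $\sum a_sx_s$ restricts to $\sum_{s<n}(a_s-a_nb_s/b_n)x_s$.

Let $A=R/I$ and let $\Lambda$ be the exterior algebra on elements $e_1,\dots,e_p$ of degree $1$. The Koszul complex of linear forms $y=y_1,\dots,y_p$ has terms $E_i=\Lambda^i\otimes A$ and differential given by $\partial e_k=y_k$. Set $C_i(y,A)=E_i/\partial E_{i+1}$. For generic $y$ define
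\[
c_{idp}(A)=\dim C_i(y,A)_{i+d}
=\dim\Coker\bigl(\Lambda^{i+1}\otimes A_{d-1}\xrightarrow{\ \partial\ }\Lambda^i\otimes A_d\bigr).
\]
Exterior powers $\Lambda^i$ and binomial coefficients $\binom pi$ are zero for $i<0$.

\begin{lemma}\label{reduce}
Let $I$ and $J$ have the same Hilbert function. If $c_{idp}(R/I)\le c_{idp}(R/J)$ for all $i,d$, then $\beta_{ijp}(R/I)\le\beta_{ijp}(R/J)$ for all $i,j$.
\end{lemma}

\begin{proof}
In degree $i+d$, the exact sequence $0\to H_i\to C_i\xrightarrow{\partial}E_{i-1}\to C_{i-1}\to0$ gives
\[
\beta_{i,i+d,p}(A)=c_{idp}(A)+c_{i-1,d+1,p}(A)-\binom p{i-1}\dim A_{d+1}.\qedhere
\]
\end{proof}

\section{Koszul cokernels and hyperplane sections}

We first see what happens to the cokernels when one linear form is factored out.

\begin{lemma}\label{recursion}
Let $1\le p\le n$.

\textup{(a)} For every homogeneous ideal $I$ and a generic linear form $z$,
\[
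c_{idp}(R/I)\le\binom{p-1}{i-1}\dim(R/I)_d+c_{i,d,p-1}(S/I|_z).
\]

\textup{(b)} For every strongly stable ideal $J$,
\[
c_{idp}(R/J)=\binom{p-1}{i-1}\dim(R/J)_d+c_{i,d,p-1}(S/J|_{x_n}).
\]
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_p$ be any linear forms, and let $E'\subseteq E$ be the Koszul complex of $y'=y_1,\dots,y_{p-1}$ over $A$. Then $E_i=E'_i\oplus e_p\wedge E'_{i-1}$, and
\begin{equation}\label{diff}
\partial(a+e_p\wedge b)=(\partial a+y_pb)-e_p\wedge\partial b
\qquad(a\in E'_{i+1},\ b\in E'_i).
\end{equation}
So the quotient of $C_i(y,A)$ by the image of $e_p\wedge E'_{i-1}$ is $E'_i/(\partial E'_{i+1}+y_pE'_i)$. In other words there is an exact sequence
\begin{equation}\label{seq}
e_p\wedge E'_{i-1}\longrightarrow C_i(y,A)\longrightarrow C_i(y',A/y_pA)\longrightarrow0 .
\end{equation}
Taking $y$ generic and counting dimensions in degree $i+d$ proves (a).

For (b), let $A=R/J$. We first check, as in [C2], that the last $p$ variables may be used in place of generic forms. The Koszul complex depends up to isomorphism only on the span of $y$. For generic $y$ this span has a basis $x_k+\ell_k$, $n-p<k\le n$, with $\ell_k\in\langle x_1,\dots,x_{n-p}\rangle$. The automorphism which sends these $x_k$ to $x_k+\ell_k$ and fixes the other variables maps $J$ into itself by strong stability, hence onto itself. This proves the assertion. It applies equally to the strongly stable ideal $J|_{x_n}=J\cap S$ of $S$.

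It therefore suffices to show that the first map in \eqref{seq} is injective for $y=x_{n-p+1},\dots,x_n$. By \eqref{diff}, this means that
\[
\partial a+x_nb=0\quad\Longrightarrow\quad\partial b=0 .
\]
As $J$ is monomial, $A=S/(J\cap S)\oplus x_nA$ as an $S$-module, and the differential of $E'$ respects this decomposition. Write $a=a_0+x_na_1$ accordingly. The second component of $\partial a+x_nb=0$ reads $x_n(\partial a_1+b)=0$. By strong stability, an element of $A$ killed by $x_n$ is killed by every variable. Hence $0=\partial(\partial a_1+b)=\partial b$.
\end{proof}

To apply the lemma repeatedly we must compare the sizes of the two restrictions. This is Green's theorem. We state it in two forms, each of which serves in the inductive step.

\begin{proposition}[Green]\label{green}
Let $V\subseteq R_d$ be a subspace, $L\subseteq R_d$ a lex-segment and $z$ a linear form generic for $V$.

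\textup{(i)} If $\dim V\ge\dim L$, then $\dim V|_z\ge\dim L|_{x_n}$.

\textup{(ii)} If $\dim V\le\dim L$, then $\dim(V:z)\le\dim(L:x_n)$.
\end{proposition}

\begin{proof}
We use induction on $n+d$. Since lex-segments form a chain, we may assume that $\dim V=\dim L$. Then (i) and (ii) are equivalent by \eqref{split}. If $n=1$ or $d=0$, then $V=L$ and they are clear. Let $n\ge2$ and $d\ge1$, take $y,z$ generic for $V$, and suppose that both statements fail:
\begin{equation}\label{fail}
\dim V|_z<\dim L|_{x_n},\qquad \dim(V:y)>\dim(L:x_n).
\end{equation}
Let $w$ be the smallest monomial of the nonzero lex-segment $L|_{x_n}=L\cap S_d$ of $S_d$. Write $w=ux_k$, where $k\le n-1$ is the largest index of a variable dividing $w$. For monomials $v$ of degree $d-1$ we have
\begin{equation}\label{order}
v>u\ \Longrightarrow\ vx_n>w,\qquad\qquad v\le u\ \Longrightarrow\ vx_{n-1}\le w .
\end{equation}
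The second implication holds because $x_{n-1}\le x_k$. For the first, let $x_s$ be the first variable with different exponents in $v$ and $u$. Its exponent is larger in $v$ and the degrees agree, so $u$ involves a later variable. Thus $s<k$, and $vx_n>ux_k$.

Consider the lex-segments
\[
P=\langle v\in R_{d-1}: v\ge u\rangle,\qquad Q=\langle m\in S_d: m>w\rangle .
\]
By \eqref{order}, all monomials of $P$ other than $u$ lie in $L:x_n$. Also $\dim Q=\dim L|_{x_n}-1$. So \eqref{fail} gives $\dim(V:y)\ge\dim P$ and $\dim V|_z\le\dim Q$. Therefore
\[
\dim P|_{x_n}\ \le\ \dim (V:y)|_z\ \le\ \dim\bigl(V|_z:y|_z\bigr)\ \le\ \dim(Q:x_{n-1}).
\]
The first inequality is (i) in degree $d-1$, and the last is (ii) in $n-1$ variables. The middle one comes from an inclusion, since $yf\in V$ implies $y|_z\,f|_z\in V|_z$.

But $P|_{x_n}$ is spanned by all monomials $v\ge u$ of $S_{d-1}$, including $u$ itself, whereas by \eqref{order} the space $Q:x_{n-1}$ is spanned by monomials $v>u$ of $S_{d-1}$. This is a contradiction.
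\end{proof}

\begin{corollary}[Macaulay]\label{macaulay}
For every homogeneous ideal $I$, the space $L=\Lex(I)$ is an ideal.
\end{corollary}

\begin{proof}
Since $I_d\subseteq I_{d+1}:z$, Proposition \ref{green}(ii) gives $\dim L_d\le\dim(L_{d+1}:x_n)$. Both spaces are lex-segments, so $x_nL_d\subseteq L_{d+1}$. As $x_sv\ge x_nv$ for every monomial $v$, we get $x_sL_d\subseteq L_{d+1}$ for all $s$.
\end{proof}

\section{Koszul cokernels, initial ideals and Lex}

We can now prove Theorem \ref{conca} in the following form.

\begin{theorem}\label{main}
Let $K$ be any field, $I$ a homogeneous ideal of $R$ and $\tau$ a term order. For all $i,j,p$:

\textup{(a)} $\beta_{ijp}(R/I)\le\beta_{ijp}(R/\ini_\tau(g(I)))$ for every $g\in\GL_n(K)$,

\textup{(b)} $\beta_{ijp}(R/I)\le\beta_{ijp}(R/\Lex(I))$.
\end{theorem}

\begin{proof}
The ideals involved have the same Hilbert function. By Lemma \ref{reduce} it is enough to prove the corresponding inequalities for $c_{idp}$. Fix $i$ and $d$.

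(a) This is the usual degeneration, carried out on one matrix. Since $c_{idp}$ is invariant under changes of coordinates, we may assume $g=1$. Let $m_1,\dots,m_r$ be the monomials of $\ini_\tau(I)_d$, and choose a basis $f_1,\dots,f_r$ of $I_d$ with $f_k=m_k+{}$($\tau$-smaller terms).

Take new indeterminates $t_1,\dots,t_n$, and let $h$ be the change of coordinates $x_s\mapsto t_sx_s$. The fractions $t^a/t^b$ with $x^a\le_\tau x^b$ span a $K$-subalgebra $D$ of $K(t)$. Those with $x^a<_\tau x^b$ span an ideal of $D$ with quotient $K$; let $\varepsilon:D\to K$ be the quotient map. The forms $F_k=h(f_k)/m_k(t)$ are a basis of $h(I)_d$. Their coefficients lie in $D$, and $\varepsilon(F_k)=m_k$.

Take $y$ generic over $K(t)$. The number $c_{idp}(R/I)=c_{idp}(R/h(I))$ is the codimension in $\Lambda^i\otimes R_d$ of
\[
\partial(\Lambda^{i+1}\otimes R_{d-1})+\Lambda^i\otimes\langle F_1,\dots,F_r\rangle .
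\]
In the monomial bases, the evident generators of this space form a matrix whose entries are polynomials over $D$ in the coefficients of $y$. Applying $\varepsilon$ gives the corresponding matrix for $\ini_\tau(I)$. Zero minors stay zero, so the rank does not increase. Hence $c_{idp}(R/I)\le c_{idp}(R/\ini_\tau(I))$.

(b) By Corollary \ref{macaulay} it suffices to show that, for every homogeneous ideal $I$ and every lex-segment ideal $L$ in any number $n\ge p$ of variables,
\[
\dim I_d\ge\dim L_d\quad\Longrightarrow\quad c_{idp}(R/I)\le c_{idp}(R/L).
\]
We use induction on $p$. The case $p=0$ is clear, since $c_{0d0}(A)=\dim A_d$ and $c_{id0}(A)=0$ for $i\ne0$. Let $p\ge1$ and let $z$ be generic. By Proposition \ref{green}(i), the ideal $I|_z$ and the lex-segment ideal $L|_{x_n}$ of $S$ satisfy the hypothesis again. Lemma \ref{recursion} and induction give
\begin{align*}
c_{idp}(R/I)&\le\binom{p-1}{i-1}\dim(R/I)_d+c_{i,d,p-1}(S/I|_z)\\
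&\le\binom{p-1}{i-1}\dim(R/L)_d+c_{i,d,p-1}(S/L|_{x_n})=c_{idp}(R/L).\qedhere
\end{align*}
\end{proof}

\section{The smallest gin}

The same recursion yields [C2, Theorem 5.1]. In this section $K$ has characteristic $0$, term orders satisfy $x_1>_\tau\dots>_\tau x_n$, and $\Gin(I)$ denotes the gin for the reverse lexicographic order. Here, and only here, we quote two standard facts. First, every $\Gin_\tau(I)$ is strongly stable [E, Theorems 15.20 and 15.23]. Second, for the reverse lexicographic order and every homogeneous ideal $I$ one has $\ini(I+(x_k,\dots,x_n))=\ini(I)+(x_k,\dots,x_n)$ for all $k$ [E, Proposition 15.12].

\begin{corollary}[Conca]
For all $\tau,i,j,p$ one has $\beta_{ijp}(R/\Gin(I))\le\beta_{ijp}(R/\Gin_\tau(I))$.
\end{corollary}

\begin{proof}
Let $J$ be strongly stable. We saw in the proof of Lemma \ref{recursion} that
\[
c_{0dq}(R/J)=\beta_{0dq}(R/J)=\dim\bigl(R/(J+(x_{n-q+1},\dots,x_n))\bigr)_d .
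\]
Iterating part (b) of that lemma therefore gives
\[
c_{idp}(R/J)=\sum_{q=0}^{p-1}\binom{p-q-1}{i-1}\beta_{0dq}(R/J)\qquad(i\ge1).
\]
Both gins are strongly stable, so by Lemma \ref{reduce} we need only compare their numbers $\beta_{0dq}$. The second quoted fact, applied in general coordinates, shows that $\beta_{0dq}(R/\Gin(I))=\beta_{0dq}(R/I)$. By Theorem \ref{main}(a) this is at most $\beta_{0dq}(R/\Gin_\tau(I))$.
\end{proof}

Unlike the proof of Theorem \ref{main}, this argument uses the strong stability of gins. It does not decide whether the corollary holds in positive characteristic, which is the second half of [C2, Question 6.2].

\end{document}
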